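\documentclass{article}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal strong approximation of the non-equilibrium\\ fluctuations of SEP($\alpha$) with open boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the partial exclusion process SEP($\alpha$) on $N-1$ sites, with reservoirs of strength $N^{-\theta}$, to a Gaussian process that approximates all centered currents within $O(\log N)$, uniformly over diffusive times. This holds for every $\alpha\in\mathbb N$, every $\theta\in\mathbb R$ and every initial configuration, and the order $\log N$ is optimal. For local Gibbs initial states we deduce, for every $\theta$, the exact rate at which the density fluctuation field approaches its Ornstein--Uhlenbeck limit in a uniform norm on path space.
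\end{abstract}

\section{Introduction}

The fluctuations of a particle system around its hydrodynamic limit are described by a central limit theorem. For sums of independent variables, the central limit theorem has a definitive pathwise form, due to Koml\'os, Major and Tusn\'ady \cite{KMT}: the first $N$ partial sums can be kept within $O(\log N)$ of a Brownian motion, and no smaller order is possible. In this article we prove the corresponding statement for a system out of equilibrium. The system is the SEP($\alpha$), in which each site holds at most $\alpha$ particles, driven by two reservoirs whose rates are of order $N^{-\theta}$.

Let us review what is known. For $\alpha=1$, the non-equilibrium fluctuations were derived in \cite{LMO} for $\theta=0$, in \cite{FGN} for $\theta=1$ and in \cite{GJMN} for $\theta\ge0$. Franceschini, Gon\c calves, Jara and Salvador \cite[Theorems 2.3 and 2.4]{FGJS} covered all $\alpha$ and $\theta$. They assume an initial profile close to a $C^6$ function and initial correlations of order $1/N$. Da Cunha \cite{DC} later showed, for $\theta\ge0$ and a model that contains the case $\alpha=1$, that a variance bound can replace the correlation hypotheses. These results give weak convergence in a space of distributions, without a rate. On the torus, for $\alpha=1$ and smooth product initial data, Gess and Konarovskyi bounded the error in expectations of smooth functionals, at a fixed time \cite{GK1} and on path space \cite{GK2}. Their bounds do not concern couplings or the uniform norm.

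The noise that drives the currents is a family of martingales whose jump rates depend on the configuration. Applying the theorem of \cite{KMT} bond by bond loses a power of $N$, because the random clocks fluctuate. In the bulk we instead couple all bonds at once, over time steps of length of order $\log N$, in a Haar basis in space. The errors of successive steps are martingale differences, and their total variance is of order $\log N$. A logarithmic gradient estimate, of the kind introduced by Moser \cite{Mos}, allows the density to approach $0$ or $\alpha$. For $0<\theta<2$ the reservoirs need a separate argument: their noise is not negligible, and their clocks depend both on the bulk and on their own past.

Several tools are borrowed. The dyadic scheme comes from \cite{KMT}; see \cite{BK} for Haar coordinates in couplings of dependent fields. Combining \cite{KMT} with random time changes is an idea of Kurtz \cite{Kur}. Replacing the future of a martingale by a Gaussian vector is classical \cite{Bol}. Bounding Wasserstein distances by the velocity of a Gaussian interpolation, and expanding that velocity in Hermite polynomials, goes back to \cite{LNP,Bon}; see \cite{FKS} for Wasserstein bounds for martingales. Negative dependence comes from \cite{BBL}.

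Our contributions are the following. Theorem \ref{main} is the strong approximation with optimal error, with no hypothesis on the initial configuration. Theorem \ref{rate} gives the exact rate of convergence to the limit found in \cite{FGJS}, for all $\theta$. Theorem \ref{general} recovers the fluctuation theorem of \cite{FGJS} for merely measurable profiles, and in a stronger topology for the dynamical part. Throughout, the time horizon is diffusive, and we do not study how the constants grow with it.

Section \ref{s2} contains the model and the results. Section \ref{s3} proves Theorem \ref{main}, and Section \ref{s4} proves its consequences. Both use the auxiliary estimates stated at the beginning of Section \ref{s5}. Appendix \ref{app} contains a transport lemma.

\section{The model and statement of results}\label{s2}

\subsection{The model}

Fix $\alpha\in\mathbb N$, $\theta\in\mathbb R$, $\lambda^\ell,\lambda^r>0$, $\rho^\ell,\rho^r\in(0,\alpha)$ and $T>0$. Put $\kappa=N^{-\theta}$, $T_N=TN^2$ and $\Lambda_N=\{1,\dots,N-1\}$. Configurations $\eta\in\{0,\dots,\alpha\}^{\Lambda_N}$, and density profiles, are extended by $\eta(0)=\rho^\ell$ and $\eta(N)=\rho^r$.

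The bond $\{e,e+1\}$ has label $e\in E=\{0,\dots,N-1\}$. Let $\partial E=\{0,N-1\}$ and $E^\circ=E\setminus\partial E$. Set $c_0=\lambda^\ell\kappa$, $c_{N-1}=\lambda^r\kappa$, and $c_e=1$ on $E^\circ$. In the SEP($\alpha$) $(\eta_t)_{t\ge0}$, a particle crosses $e$ to the right and to the left at the respective rates
\[
a_e^+(\eta)=c_e\,\eta(e)(\alpha-\eta(e+1)),\qquad a_e^-(\eta)=c_e\,\eta(e+1)(\alpha-\eta(e)).
\]
The values at $0$ and $N$ never change. We write $a_e=a_e^++a_e^-=c_e\chi(\eta(e),\eta(e+1))$, where $\chi(a,b)=a(\alpha-b)+b(\alpha-a)$.

\subsection{The currents, the fluctuation field and their Gaussian counterparts}

The profile $\rho_t=\E\eta_t$ solves
\begin{equation}\label{heat}
\partial_t\rho_t(x)=\alpha\big(\mathsf j_t(x-1)-\mathsf j_t(x)\big),\qquad \mathsf j_t(e)=c_e\big(\rho_t(e)-\rho_t(e+1)\big).
\end{equation}
Let $p_t$ be the semigroup of this equation with zero boundary values. For $f$ vanishing at $0$ and $N$, put $\mathcal E(f)=\sum_ec_e(f(e+1)-f(e))^2$. With $|\cdot|_2$ the Euclidean norm,
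\begin{equation}\label{energy}
2\alpha\int_0^t\mathcal E(p_sf)\,ds=|f|_2^2-|p_tf|_2^2 .
\end{equation}

For deterministic $\eta_0$, let $h_t(e)$ be the net number of particles that have crossed $e$ to the right by time $t$, minus its expectation. Then $\eta_t(x)-\rho_t(x)=h_t(x-1)-h_t(x)$. Since $a_e^+-a_e^-=\alpha c_e(\eta(e)-\eta(e+1))$, we have
\[
dh_t=\mathcal Ah_t\,dt+dM_t,\qquad \mathcal Ah(e)=\alpha c_e\sum_{e'\in E:\,|e'-e|=1}\big(h(e')-h(e)\big),
\]
where $M(e)$ is the compensated current through $e$. The Gaussian counterpart of $h$ is the solution of
\begin{equation}\label{g}
dg_t(e)=\mathcal Ag_t(e)\,dt+\sqrt{\bar a_e(t)}\,dB_t(e),\qquad g_0=0,\qquad \bar a_e(t)=a_e(\rho_t),
\end{equation}
where the $B(e)$ are independent standard Brownian motions.

For an initial law $\mu^N$, the density fluctuation field is
\[
Y^N_t(f)=N^{-1/2}\sum_{x\in\Lambda_N}f(x/N)\big(\eta_{tN^2}(x)-\rho_{tN^2}(x)\big).
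\]
If $\mu^N$ is a product measure, we define $\mathcal Y^N$ by the same formula, with $\eta_t(x)-\rho_t(x)$ replaced by
\[
y_t(x)=p_ty_0(x)+g_t(x-1)-g_t(x).
\]
Here the $y_0(x)$ are independent centered Gaussians with variances $\Var\eta_0(x)$, independent of $B$. We compare fields in the norm
\[
\tn{Y}=\sup_{t\le T}\ \sup_{u\in[0,1]}|Y_t(\one_{[0,u]})|,
\]
which controls all test functions of bounded variation simultaneously.

Given $\gamma:[0,1]\to[0,\alpha]$, let $\varrho$ solve $\partial_t\varrho=\alpha\partial_u^2\varrho$ with $\varrho_0=\gamma$ and the following boundary conditions:
\begin{itemize}
\item $\varrho(0)=\rho^\ell$ and $\varrho(1)=\rho^r$, if $\theta<1$;
\item $\partial_u\varrho(0)=\lambda^\ell(\varrho(0)-\rho^\ell)$ and $\partial_u\varrho(1)=\lambda^r(\rho^r-\varrho(1))$, if $\theta=1$;
\item $\partial_u\varrho(0)=\partial_u\varrho(1)=0$, if $\theta>1$.
\end{itemize}
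We say that $\mu^N$ is \emph{associated} to $\gamma$ if the initial empirical measure converges in probability to $\gamma(u)du$. In that case $\varrho$ is the hydrodynamic limit \cite{FGS}. Let $S_t$ be the semigroup with the corresponding homogeneous boundary conditions. Let $\mathcal W$ be the centered Gaussian field with
\[
\E[\mathcal W_t(f)\mathcal W_{t'}(f')]=\int_0^{t\wedge t'}\mathcal Q_s(S_{t-s}f,S_{t'-s}f')\,ds,
\]
where $\mathcal Q_s$ is the symmetric bilinear form given by
\[
\mathcal Q_s(f,f)=\int_0^1\chi(\varrho_s,\varrho_s)(\partial_uf)^2du+\one_{\theta=1}\Big[\lambda^\ell\chi(\rho^\ell,\varrho_s(0))f(0)^2+\lambda^r\chi(\rho^r,\varrho_s(1))f(1)^2\Big].
\]
For limiting fields we take versions in which $(t,u)\mapsto Y_t(\one_{[0,u]})$ is continuous.

\subsection{Main results}

\begin{theorem}[Strong approximation]\label{main}
For every $D>0$ there is $C<\infty$ such that, for every $N\ge3$ and every initial configuration, the SEP($\alpha$) can be coupled with $B$ so that
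\[
\mathbb P\Big(\sup_{t\le TN^2}\max_{e\in E}|h_t(e)-g_t(e)|>C\log N\Big)\le N^{-D}.
\]
The order is optimal. If $\varepsilon\le\rho_{T_N/2}\le\alpha-\varepsilon$ for a fixed $\varepsilon>0$, then there is $c>0$ such that, under any couplings, $\max_e|h_{T_N}(e)-g_{T_N}(e)|\ge c\log N$ with probability tending to one.
\end{theorem}

\begin{corollary}\label{prod}
For every $D>0$ there is $C<\infty$ such that every product measure $\mu^N$ admits a coupling with
\[
\mathbb P\big(\tn{Y^N-\mathcal Y^N}>CN^{-1/2}\log N\big)\le N^{-D}.
\]
\end{corollary}

The process $g$ retains the boundary rates of the particle system. The next theorem gives the exact cost of replacing it by the limiting Ornstein--Uhlenbeck process.

\begin{theorem}[Exact rate of convergence]\label{rate}
Let $\gamma:[0,1]\to(0,\alpha)$ be Lipschitz, with $\gamma(0)=\rho^\ell$ and $\gamma(1)=\rho^r$ if $\theta<1$. Let $\mu^N$ be the product of the Binomial$(\alpha,\gamma(x/N)/\alpha)$ laws. Let $Y_t(f)=Y_0(S_tf)+\mathcal W_t(f)$, where $Y_0$ is a white noise of variance $\gamma(\alpha-\gamma)/\alpha$, independent of $\mathcal W$. Put
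\[
r_N=\begin{cases}N^{-1/2}\log N,&\theta\le0,\ \theta=1\text{ or }\theta\ge2,\\ N^{-(1-\theta)/2}\sqrt{\log N},&0<\theta<1,\\ N^{-(\theta-1)/2},&1<\theta<2.\end{cases}
\]
There are couplings under which $\tn{Y^N-Y}/r_N$ is bounded in probability. Under any couplings, $r_N/\tn{Y^N-Y}$ is bounded in probability.
\end{theorem}

\begin{theorem}[General initial laws]\label{general}
Let $\mu^N$ be associated to a measurable $\gamma:[0,1]\to[0,\alpha]$, and put $\mathcal W^N_t(f)=Y^N_t(f)-Y_0^N(p_{tN^2}f)$. There are couplings, with $\mathcal W$ independent of $\eta_0$, under which $\tn{\mathcal W^N-\mathcal W}\to0$ in probability.

Suppose also that $\E[Y_0^N(f)^2]\le CN^{-1}\sum_xf(x/N)^2$ for all $f$ and $N$. Let $\mathcal S$ be the space of test functions of \cite[Section 2.4.1]{FGJS}. Then $Y^N$ is tight in $D([0,T],\mathcal S')$, and every limit point satisfies $Y_t(f)=Y_0(S_tf)+\mathcal W_t(f)$ with $\mathcal W$ independent of $Y_0$. In particular, $Y^N$ converges whenever $Y_0^N$ does.
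\end{theorem}

In the last statement $Y_0$ is extended to $L^2[0,1]$ by continuity. The variance hypothesis follows from assumption (H5) of \cite{FGJS}.

\medskip\noindent\textbf{Notation.} Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the fixed parameters and on $D$, but not on $N$ or $\eta_0$. We may assume that $N$ is large. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm, and
\[
l_t=\sqrt{1+t},\qquad K_t=e^{t\mathcal A},\qquad k_t(x,e)=c_eK_t(x,e)=k_t(e,x).
\]
A bound holds \emph{w.h.p.} if it fails with probability at most $N^{c_*}e^{-L}$. Here $c_*\ge2$ depends only on $\theta$ and accounts for all union bounds, and $L=\lceil(D+c_*)\log N\rceil$.

The processes below change by $O(L)$ w.h.p.\ over time intervals of length $N^{-|\theta|-4}$. So it suffices to bound them at each point of a grid of polynomial size. We often use Freedman's inequality: a martingale with jumps $O(1)$ and bracket $O(L)$ is $O(L)$ w.h.p.

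\section{Proof of Theorem \ref{main}}\label{s3}

For a path $\xi$ indexed by $\partial E$, with $\xi_0=0$, put
\[
(\cK\xi)_t(x)=\sum_{e\in\partial E}\int_0^tK_{t-s}(x,e)\,d\xi_s(e).
\]
By Lemma \ref{kernel}(b), $\cK$ is bounded in the supremum norm. Duhamel's formula gives
\[
h=h^\circ+\cK M,\qquad g=g^\circ+\cK\Big(\int\sqrt{\bar a}\,dB\Big),
\]
where $h^\circ$ and $g^\circ$ are the contributions of the noise on $E^\circ$.

We construct the bulk jumps by thinning independent Poisson clocks. For $e\in\partial E$, we represent the numbers of right and left jumps as $\Pi^{e,\pm}(A^{e,\pm}_t)$. Here $A_t^{e,\pm}=\int_0^ta_e^\pm(\eta_s)ds$, and the $\Pi^{e,\pm}$ are independent unit Poisson processes. By \cite{KMT}, there are independent Brownian motions $W^{e,\pm}$ such that, w.h.p.,
\[
\Pi^{e,\pm}(u)-u=W^{e,\pm}(u)+O(L)\qquad\text{for all }u\lesssim N^2.
\]
The pair $(\Pi,W)$ is independent of the bulk clocks. Let $\cG_t$ be generated by the whole of $(\Pi,W)$, the bulk clocks up to time $t$, and the independent auxiliary randomness used up to time $t$. In this filtration the bulk jumps still have intensities $a_e^\pm(\eta_t)$. Let $\cF_t$ be the natural filtration of $\eta$.

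\subsection{One time step}

Let $m$ be a positive weight on $E^\circ$, bounded by a constant. For $I\subset E^\circ$, let $m_I$, $A_I^\pm$ and $A_I$ be the sums over $I$ of $m_e$, $a_e^\pm(\eta)$ and $a_e(\eta)$.

Cut $E^\circ$, from left to right, into maximal intervals on which $\max m\le2\min m$. Call these intervals \emph{roots}. Bisect each root repeatedly, as evenly as possible, down to singletons. To a root $I$ we attach the function $\phi=\one_I$, whose only \emph{piece} is $I$. To an interval $I$ that is bisected into $I'$ and $I''$ we attach
\[
\phi=(m_{I''}\one_{I'}-m_{I'}\one_{I''})/m_I,
\]
whose pieces are $I'$ and $I''$. Write $I_\phi$ for the support of $\phi$ and $m_\phi=m_{I_\phi}$.

These functions form an orthogonal basis of $\ell^2(m)$, with $|\phi|\le1$ and $v_\phi:=\sum_em_e\phi(e)^2\asymp m_\phi$. In the expansion $w=\sum w_\phi\phi$, the coefficient $w_\phi$ is the $m$-average of $w$ over the root, or the difference of its $m$-averages over the two pieces.

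The root functions form one \emph{generation}. The other functions with $2^{i-1}<|I_\phi|\le2^i$ form generation $i$. Within a generation the supports are disjoint. For $z_\phi\ge0$ define
\[
\cN(w;z)=\sum_{\text{generations}}\Big(\sum_{\phi\text{ in the generation}}w_\phi^2z_\phi\Big)^{1/2},\qquad
H_\phi(\eta)=1+\sum_{J\text{ piece of }\phi}\big(\sqrt{A_J}-\sqrt{m_J}\big)^2 .
\]
Note that $H_\phi\lesssim|I_\phi|$. We write $\cN(w;|I|)$ when $z_\phi=|I_\phi|$.

\begin{proposition}\label{onestep}
Let $\delta=C_0L$, with $C_0$ a large constant, and condition on $\cG_{t_0}$. The increment $\Delta M=M_{t_0+\delta}-M_{t_0}$ on $E^\circ$ can be coupled with independent centered Gaussians $G(e)$ of variances $\delta m_e$ so that, for all $w$ and all $2\le q\le2L$,
\begin{align}
\|w\cdot(\Delta M-G)\|_2^2&\lesssim\int_0^\delta\sqrt{\tfrac{\delta}{\delta-s}}\ \E\big[\cN(w;H(\eta_{t_0+s}))^2\big]\,ds,\label{L2}\\
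\|w\cdot(\Delta M-G)\|_q&\lesssim q\sqrt\delta\,\cN(w;|I|).\label{Lq}
\end{align}
\end{proposition}

\begin{proof}
Take $t_0=0$ and write $\tau=\delta-s$. Call $\phi$ \emph{active} if $m_\phi\ge1$ and $A_{I_\phi}\le2m_\phi$, and let $\iota_\phi(\eta)$ be the indicator of this condition. Then
\begin{equation}\label{active}
(A_J-m_J)^2\lesssim m_\phi H_\phi\ \text{ for pieces $J$ of an active }\phi,\qquad A_{I_\phi}+m_\phi\lesssim H_\phi\ \text{ for an inactive }\phi.
\end{equation}

\step{Step 1: an interpolation and its velocity.} Let
\[
X_s(\phi)=\int_0^s\iota_\phi(\eta_{s'-})\,\phi\cdot dM_{s'}+\Gamma_s(\phi),
\]
where the $\Gamma_s(\phi)$ are independent centered Gaussians of variances $C_\phi=\tau v_\phi+\delta$, independent of $\eta$. Put $b_e=(\iota_\phi\phi(e))_\phi$. For smooth compactly supported $F$,
\[
\frac d{ds}\E F(X_s)=\E\Big[\sum_{e,\pm}a_e^\pm\big(F(X_s\pm b_e)-F(X_s)\mp b_e\cdot\nabla F(X_s)\big)-\frac12\sum_\phi v_\phi\partial_\phi^2F(X_s)\Big].
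\]
Write $\psi\prec\phi$ if $\psi\ne\phi$ and $I_\phi$ lies in a piece of $\psi$. For a piece $J$ of $\phi$ and $u\in[0,1]$, put
\[
\mathsf S=\mathsf S_{\phi,J,u}=\sum_{\psi\prec\phi}\iota_\psi\psi(J)\frac{\Gamma_s(\psi)}{C_\psi}+u\,\phi(J)\frac{\Gamma_s(\phi)}{C_\phi}.
\]
The functions that do not vanish at $e$ form a chain for $\prec$. Expand $F(X_s\pm b_e)-F(X_s)$ by changing the coordinates along this chain, from coarse to fine. The term of an active $\phi$ is $\pm\phi(J)$ times an integral over $u$ of $\partial_\phi F$ at a shifted point. By the Cameron--Martin formula, the shift can be replaced under the expectation by the factor $\exp(\pm\mathsf S-\frac12\Var\mathsf S)$. Here and in Step 2, variances are conditional on $\eta$.

Gaussian integration by parts replaces $\frac12v_\phi\partial_\phi^2F$ by $\partial_\phi F\cdot v_\phi\Gamma_s(\phi)/(2C_\phi)$. By orthogonality,
\[
\frac{v_\phi\Gamma_s(\phi)}{2C_\phi}=\sum_Jm_J\phi(J)\int_0^1\mathsf S\,du.
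\]
Expanding in Wick powers, we get $\frac d{ds}\E F(X_s)=\E[V_s\cdot\nabla F(X_s)]$. For inactive $\phi$, the velocity is $V_s(\phi)=-v_\phi\Gamma_s(\phi)/(2C_\phi)$. For active $\phi$, it is
\begin{equation}\label{V}
V_s(\phi)=\sum_J\phi(J)\int_0^1\Big[(A_J-m_J)\mathsf S+\sum_{k\ge2}\big(A_J^+-(-1)^kA_J^-\big)\frac{:\!\mathsf S^k\!:}{k!}\Big]du .
\end{equation}

\step{Step 2: Gaussian estimates.} Fix $\eta$, $u$, a generation, and one piece of each active $\phi$ in it. Masses grow geometrically along the ancestors of an interval, and there are $O(\log N)$ ancestors. Hence
\begin{equation}\label{nu}
\nu_\phi:=\Var\mathsf S_\phi\le\sum_{\psi\preceq\phi}\frac1{\tau v_\psi+\delta}\lesssim\min\Big\{1,\ \frac1\delta\log\Big(1+\frac\delta{\tau m_\phi}\Big)\Big\},
\end{equation}
with a constant independent of $C_0\ge1$.

Given reals $z_\phi$, let $f=\sum z_\phi\one_{I_\phi}/m_\phi$. In $\sum z_\phi\mathsf S_\phi$, the sums over predecessors give $\Gamma_s(\psi)/C_\psi$ the coefficient $\iota_\psi\langle\psi,f\rangle_m$; for the root generation these sums are empty. By Parseval's identity their variance is at most $\langle f,f\rangle_m/\tau$. The remaining terms are independent of each other. Therefore $\Var(\sum z_\phi\mathsf S_\phi)\lesssim\sum z_\phi^2/(\tau m_\phi)$. The Schur product theorem now gives
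\begin{equation}\label{schur}
\Var\Big(\sum_\phi z_\phi\frac{:\!\mathsf S_\phi^k\!:}{k!}\Big)\lesssim\frac1{k!}\sum_\phi z_\phi^2\,\frac{\nu_\phi^{k-1}}{\tau m_\phi}.
\end{equation}

We apply this to \eqref{V} and sum over generations. The terms of $w\cdot V_s$ have the following conditional $L^2$ norms.
\begin{itemize}
\item By \eqref{active}, the term $k=1$ and the inactive coordinates give $O(\tau^{-1/2}\cN(w;H))$.
\item The sum $A_J^+-A_J^-$ telescopes and is $O(1)$. So the term $k=2$ gives $O(\tau^{-1/2}\cN(w;1))$.
\item For $k\ge3$ the coefficients are $O(m_\phi)$, and \eqref{nu} gives $m_\phi\nu_\phi^2\lesssim N\wedge(\delta\tau)^{-1}$. Together these terms give $O\big(\tau^{-1/2}(N\wedge(\delta\tau)^{-1})^{1/2}\cN(w;1)\big)$.
\end{itemize}
The last prefactor has integral $O(\delta^{-1/2}\log N)=O(\sqrt\delta)$ over $(0,\delta)$. Since $H_\phi\ge1$,
\begin{equation}\label{V2}
\int_0^\delta\|w\cdot V_s\|_2\,ds\lesssim\int_0^\delta\tau^{-1/2}\|\cN(w;H(\eta_s))\|_2\,ds.
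\end{equation}

For the $L^q$ norm, bound all coefficients by $O(m_\phi)$. By hypercontractivity, the $k$-th chaos costs an extra factor $q^{k/2}$. If $C_0$ is large, \eqref{nu} gives $q\nu_\phi\le y:=\frac14\log(1+\delta/\tau)$. As $\sum_ky^{(k-1)/2}/\sqrt{k!}\lesssim e^y$,
\begin{equation}\label{Vq}
\|w\cdot V_s\|_q\lesssim\sqrt q\,\tau^{-1/2}(\delta/\tau)^{1/4}\cN(w;|I|).
\end{equation}

\step{Step 3: the coupling.} Couple $X_0$ and $X_\delta$ by Lemma \ref{transport}. Decompose $X_0(\phi)=\phi\cdot G+\Gamma'(\phi)$, where $G$ has the required law and $\Gamma'$ has independent coordinates of variance $\delta$. Then
\[
w\cdot(\Delta M-G)=\sum_\phi w_\phi\Big[X_\delta(\phi)-X_0(\phi)+\Gamma'(\phi)-\Gamma_\delta(\phi)+\int_0^\delta(1-\iota_\phi)\,\phi\cdot dM\Big].
\]
The contribution of $X_\delta-X_0$ is bounded by \eqref{V2}, with the Cauchy--Schwarz inequality, and by \eqref{Vq}. The two Gaussian contributions have variance at most $\delta\cN(w;1)^2$. The last contribution is a martingale with jumps at most $\cN(w;1)$. By \eqref{active}, its bracket has density $O(\cN(w;H)^2)$. Each of these contributions satisfies \eqref{L2} and \eqref{Lq}.
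\end{proof}

\subsection{The bulk noise}

\begin{proposition}\label{bulk}
One can construct $B^\circ=(B(e))_{e\in E^\circ}$, independent of $(\Pi,W)$, so that w.h.p.
\[
\sup_{t\le T_N}\max_{x\in E}|h^\circ_t(x)-g^\circ_t(x)|\lesssim L .
\]
\end{proposition}

\begin{proof}
Let $\mu_s(e)=2(\rho_s(e)+\frac1N)(\alpha-\rho_s(e)+\frac1N)$. On the time step $[n\delta,(n+1)\delta]$, $n\ge1$, define the weight $m$ by letting $\log m_e$ be the time average of $\log\mu_s(e)$. By Lemma \ref{kernel}(c), for $s$ in this step,
\begin{equation}\label{m}
|m_e-\bar a_e(s)|\lesssim\delta/l_s .
\end{equation}
Apply Proposition \ref{onestep} on successive steps, obtaining $\cG_{(n+1)\delta}$-measurable vectors $G_n$. The conditional law of $G_n$ given $\cG_{n\delta}$ is deterministic. Take $G_n(e)/\sqrt{m_e}$ as the increments of $B(e)$. Complete the paths with independent bridges and an independent initial step. Then $B^\circ$ is a Brownian motion independent of $\cG_0$.

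\step{Step 1: reduction to a martingale sum.} Fix $t$ and $x$. Call step $n$ \emph{regular} if $n\ge1$ and $(n+1)\delta\le t-L^2$. On a regular step, let $w=w^n$ be the time average of $K_{t-s}(x,\cdot)$, restricted to $E^\circ$. On the other steps put $w=0$.

By Lemma \ref{kernel}(a), replacing $K_{t-s}(x,\cdot)$ by $w$ in the formulas for $h^\circ_t(x)$ and $g_t^\circ(x)$ produces martingales with bracket $O(L)$. By \eqref{m}, then replacing $\sqrt{\bar a}$ by $\sqrt m$ produces a Gaussian of variance $\lesssim\int_0^t\delta\,l_{t-s}^{-1}l_s^{-1}ds\lesssim L$. It remains to bound the sum, over regular steps, of the martingale differences
\[
\Delta_n=w^n\cdot(M_{(n+1)\delta}-M_{n\delta}-G_n).
\]

\step{Step 2: the coefficients of $w$.} Put $l=l_{t-n\delta}\ge L$. Then $0\le w\lesssim1/l$, $\sum w\le1$ and $|\nabla w|_2^2\lesssim l^{-3}$. Hence, over generation $i$,
\[
\sum w_\phi^2\lesssim\min(2^il^{-3},4^{-i}).
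\]
For the roots, $w_\phi\lesssim1/l$ and $\sum w_\phi^2|I_\phi|\lesssim1/l$. Put $\beta_\phi=w_\phi^2$ for roots, and $\beta_\phi=w_\phi^2\max(2^i/l,l/2^i)^{1/2}$ in generation $i$. Then
\begin{equation}\label{beta}
\cN(w;z)^2\lesssim\sum_\phi\beta_\phi z_\phi,\qquad\sum_\phi\beta_\phi|I_\phi|\lesssim l^{-1},\qquad\sum_{\phi\text{ not a root}}\beta_\phi\lesssim l^{-2}.
\end{equation}

We also need the sum of $\beta_\phi$ over the roots. The last root and the roots longer than $l$ contribute $O(l^{-2})$. Any other root $I$ satisfies $\sum_I|\nabla\log m|\ge\log2$, by maximality. For such a root,
\[
w_\phi^2\lesssim\min_Iw^2+l\sum_I(\nabla w)^2\lesssim\sum_Iw^2|\nabla\log m|+l\sum_I(\nabla w)^2.
\]
Since $w^2|z|\le wz^2+w^3$, we get $\sum_\phi\beta_\phi\lesssim l^{-2}+\sum_ew(e)(\nabla\log m)(e)^2$. For $s$ in the step, $w\le\delta^{-1}\int_{-\delta}^\delta K_{t+u-s}(x,\cdot)du$. So Jensen's inequality and Lemma \ref{moser} yield
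\begin{equation}\label{sumbeta}
\sum_n\delta\sum_\phi\beta_\phi\lesssim L .
\end{equation}

\step{Step 3: the total cost.} On step $n$, put $\omega(s)=(\delta/((n+1)\delta-s))^{1/2}$, which has average $2$, and
\[
\Xi_n=\int_{n\delta}^{(n+1)\delta}\omega(s)\sum_\phi\beta_\phi H_\phi(\eta_s)\,ds.
\]
By \eqref{beta}, $\Xi_n\lesssim\delta/l\lesssim1$. We claim that, for a small constant $c>0$,
\begin{equation}\label{cost}
\log\E\exp\Big(c\sum_n\Xi_n\Big)\lesssim L.
\end{equation}
This concerns only the law of $\eta$, so we may work in the filtration $\cF$.

Assign step $n$ to window $k$ if $4^k\le t-n\delta<4^{k+1}$. There are $O(L)$ windows. Put $u_j=(t-4^{j+2})^+$, so that window $k$ lies in $[u_k,u_{k-3}]$. Let $a_e^j(s)=a_e(\E[\eta_s|\cF_{u_j}])$, which equals $\bar a_e(s)$ when $u_j=0$. For $s$ in window $k$, Lemma \ref{NA}(a) and \eqref{m} give
\begin{align*}
\big(\sqrt{A_J}-\sqrt{m_J}\big)^2\lesssim{}&|J|\Big(\frac1{l_{t-s}}+\frac\delta{l_s}\Big)+\Big(\sqrt{A_J}-\sqrt{\E[A_J|\cF_{u_k}]}\Big)^2\\
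&+\sum_{j\ge k}2^{(j-k)/2}\sum_{e\in J}\Big(\sqrt{a_e^j}-\sqrt{a_e^{j+1}}\Big)^2.
\end{align*}
By \eqref{beta} and \eqref{sumbeta}, the first term and the constant $1$ in $H_\phi$ contribute $O(L)$ to $\sum\Xi_n$.

Let $U_k$ be the contribution of the second term in window $k$. It is $\cF_{u_{k-3}}$-measurable, and the window has $\omega\,ds$-mass $O(4^k)$. Apply Lemma \ref{NA}(b) jointly to the roots, for which $4^k\beta_\phi\lesssim1$. Apply it separately to the other pieces, whose weights $4^k\beta_\phi$ have a bounded sum. H\"older's inequality gives
\[
\log\E[e^{cU_k}|\cF_{u_k}]\lesssim1+\sum_{n\text{ in window }k}\delta\sum_\phi\beta_\phi .
\]

Let $U_j'$ be the contribution, over all windows, of the terms with index $j$ in the last sum. It is $\cF_{u_j}$-measurable and vanishes if $u_j=0$. Otherwise $s-u_j\gtrsim4^j$. By Lemma \ref{NA}(c), the variable $2^j(\sqrt{a_e^j}-\sqrt{a_e^{j+1}})^2$ then has a bounded exponential moment given $\cF_{u_{j+1}}$. By \eqref{beta}, these variables have total weight $\lesssim\sum_{k\le j}2^k2^{(j-k)/2}2^{-j}\lesssim1$ in $U_j'$. Thus $\log\E[e^{cU_j'}|\cF_{u_{j+1}}]\lesssim1$.

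Split the $U_k$ according to $k$ modulo $3$. Successive conditioning, H\"older's inequality and \eqref{sumbeta} now prove \eqref{cost}.

\step{Step 4: conclusion.} Since $0\le\Xi_n\lesssim1$, the process $\exp\sum_n(c'\E[\Xi_n|\cG_{n\delta}]-\Xi_n)$ is a supermartingale for small $c'>0$. Together with \eqref{L2} and \eqref{cost}, this gives
\[
\sum_n\E[\Delta_n^2|\cG_{n\delta}]\lesssim L\quad\text{w.h.p.}
\]
By \eqref{Lq} and \eqref{beta}, the conditional $L^q$ norm of $\Delta_n$ is $O(q\epsilon_n)$ for $q\le2L$, where $\epsilon_n=(\delta/l)^{1/2}\lesssim1$.

Let $\Delta_n'=\Delta_n\one\{|\Delta_n|\le CL\epsilon_n\}$, with $C$ large. Given $\cG_{n\delta}$, it differs from $\Delta_n$ with probability at most $e^{-2L}$, and its mean is $O(e^{-L})$. Its $L^q$ norms are $O(q\epsilon_n)$ for every $q$. Since $z^2e^{c|z|}\lesssim z^2+z^8e^{c|z|}$,
\[
\log\E[e^{\pm c\Delta_n'}|\cG_{n\delta}]\lesssim e^{-L}+\E[\Delta_n^2|\cG_{n\delta}]+\epsilon_n^8 .
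\]
Finally, $\sum_n\epsilon_n^8\lesssim\delta^3/L^2\lesssim L$. The corresponding exponential supermartingales give $|\sum_n\Delta_n|\lesssim L$ w.h.p.
\end{proof}

\subsection{The boundary noise}

The boundary contributions to $h_t(x)$ and $g_t(x)$ have brackets $\lesssim\sum_{e\in\partial E}\int_0^t\kappa K_s(x,e)^2ds$. This is $O(1)$ if $\theta\ge2$. By Lemma \ref{kernel}(a), it is $O(L)$ if $\theta\le0$. In these cases any independent choice of $B(0)$ and $B(N-1)$ completes the proof of the upper bound.

Assume now that $0<\theta<2$. In this subsection $e$ ranges over $\partial E$. Note that $\bar a_e\asymp\kappa$, because $\rho^\ell,\rho^r\in(0,\alpha)$.

\step{Step 1: an equation for the clocks.} The rates $a_e^\pm$ are affine in a single occupation variable. So there are constants $\zeta^{e,\pm}\in[-1,1]$ such that
\[
A^{e,\pm}_t=\int_0^ta_e^\pm(\rho_s)ds+\zeta^{e,\pm}\big(h_t(e)-M_t(e)\big).
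\]
By Proposition \ref{bulk}, w.h.p.\ $A^{e,\pm}=\Theta^{e,\pm}[M]+O(L)$, where
\[
\Theta_t^{e,\pm}[\xi]=\int_0^ta_e^\pm(\rho_s)ds+\zeta^{e,\pm}\big(g^\circ_t+(\cK\xi)_t-\xi_t\big)(e).
\]
The map $\Theta$ is Lipschitz in the supremum norm. Put $\zeta^e=\zeta^{e,+}+\zeta^{e,-}$.

By Lemma \ref{kernel}(d), w.h.p.\ the oscillation of $g^\circ(e)$ on every interval of length $u\ge1$ is at most a constant times
\begin{equation}\label{osc}
\sqrt L\,\min(\kappa u^{3/4},u^{1/4}).
\end{equation}
From now on we condition on a realization of $B^\circ$ with this property. On the complementary event, we choose the boundary Brownian motions independently.

Interpolate $g^\circ(e)$ linearly on a dyadic partition of $[0,T_N]$ with mesh $\asymp1/\kappa$. Let $b_e$ be $\bar a_e$ plus $\zeta^e$ times the slope of this interpolation. By \eqref{osc},
\[
b_e\asymp\kappa,\qquad\int_0^tb_e=\int_0^t\bar a_e+\zeta^eg_t^\circ(e)+O(L).
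\]

\step{Step 2: a continuous martingale close to $M$.} On an auxiliary space with a two-dimensional Brownian motion $\hat B$, solve
\[
d\hat M_t(e)=\sqrt{b_e(t)+[\zeta^eU_t(e)]}\ d\hat B_t(e),\qquad U_t(e)=\sum_{e'\in\partial E}\int_0^t\dot K_{t-s}(e,e')\,d\hat M_s(e').
\]
Here $\dot K=\partial_tK$, and $[\,\cdot\,]$ denotes truncation at $\pm b_e/2$. The coefficient is Lipschitz and the kernel is bounded, so Picard iteration gives a solution. We have $\int_0^tU_s\,ds=(\cK\hat M-\hat M)_t$.

The discrete gradient of $K_t(\cdot,e')$ evolves under $p_t$, so $|\dot K_t(e,e')|\lesssim\kappa/l_t$. With Lemma \ref{kernel}(b), this gives
\begin{equation}\label{Kdot}
\int_0^{T_N}\dot K_t^2\,dt\lesssim\kappa^2L,\qquad\int_0^{T_N}|\dot K_t|\,dt\lesssim1 .
\end{equation}
Hence $\|U_t/\kappa\|_q\lesssim\sqrt{q\kappa L}$. For any fixed $j\ge1$, the truncation changes $\zeta^eU$ by $O(\kappa|U/\kappa|^j)$. Taking $j$ large, we obtain w.h.p.
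\begin{equation}\label{bracket}
\langle\hat M(e)\rangle=\Theta^{e,+}[\hat M]+\Theta^{e,-}[\hat M]+O(L).
\end{equation}

We split this bracket into two clocks. For each $e$, give the time interval $[i,i+1)$ the label $+$ if $\hat A_i^{e,+}<\Theta_i^{e,+}[\hat M]$, and the label $-$ otherwise. Here $\hat A^{e,\pm}$ is the part of $\langle\hat M(e)\rangle$ accumulated on intervals labelled $\pm$. The labels are predictable. Knight's theorem \cite[Section V.1]{RY} states that orthogonal continuous martingales are time changes of independent Brownian motions. It gives
\[
\hat M(e)=\hat W^{e,+}(\hat A^{e,+})-\hat W^{e,-}(\hat A^{e,-}),
\]
where $\hat W$ is a standard four-dimensional Brownian motion given $B^\circ$. By Proposition \ref{bulk}, the pairs $(B^\circ,\hat W)$ and $(B^\circ,W)$ have the same law. We glue the two spaces along this pair, so that $\hat W=W$.

Let $\Delta=\sup_{t,e}|M_t(e)-\hat M_t(e)|$. W.h.p., both $\Theta^{e,\pm}[\hat M]-A^{e,\pm}$ and $\sum_\pm(\hat A^{e,\pm}-A^{e,\pm})$ are $O(\Delta+L)$. Hence, for either sign, an interval labelled $\pm$ starts with $\hat A^{e,\pm}\le A^{e,\pm}+O(\Delta+L)$. As $A^{e,\pm}$ is nondecreasing, this inequality holds at all times. The bound on the sum then gives $|\hat A^{e,\pm}-A^{e,\pm}|\lesssim\Delta+L$.

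On the other hand, $M(e)=W^{e,+}(A^{e,+})-W^{e,-}(A^{e,-})+O(L)$. W.h.p.\ $|W(u)-W(v)|\lesssim\sqrt{L(1+|u-v|)}$ for all $u,v\lesssim N^2$. Thus $\Delta\lesssim L+\sqrt{L(\Delta+L)}$, which means that
\begin{equation}\label{MM}
\Delta\lesssim L\quad\text{w.h.p.}
\end{equation}

\step{Step 3: removing the feedback.} Put $\sigma=\sqrt b$. We construct a process $B'$ that is a Brownian motion given $B^\circ$ and satisfies
\begin{equation}\label{feedback}
\sup\Big|\cK\hat M-\cK\Big(\int\sigma\,dB'\Big)\Big|\lesssim L\quad\text{w.h.p.}
\end{equation}
We work in $L^2([0,T_N]\times\partial E)$, with norm $\|\cdot\|$. For a grid point $(t,x)$, let $f(s,e)=K_{t-s}(x,e)\one_{s\le t}$. By Lemma \ref{kernel}, $f$ has bounded variation, $0\le f\le1$, and $\|f\|^2\lesssim\min(\kappa^{-2}L,N^2)$.

For a function $v$, let $Q_v$ be the operator with kernel
\[
v(s,e)\,\zeta^e\,\dot K_{s-s'}(e,e')\,\frac{\sigma(s',e')}{2\sigma(s,e)}\,\one_{s'<s}.
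\]
By \eqref{Kdot}, $\|Q_v\|_\op\lesssim\sup|v|$ and $\|Q_v\|_\HS^2\lesssim\kappa^2L\|v\|^2$. Let $\mathcal I(Q)$ be the double Wiener integral of the kernel of $Q$ with respect to $\hat B$. Diagonalization gives $\|\mathcal I(Q)\|_q\lesssim\sqrt q\|Q\|_\HS+q\|Q\|_\op$.

Define $U^0$ as $U$, with $\sigma\,d\hat B$ in place of $d\hat M$. For $q\asymp L$, the Burkholder inequality, whose constant is $O(\sqrt q)$, gives $\|U_t\|_q\lesssim\kappa^{3/2}L$ and $\|U_t-U_t^0\|_q\lesssim\kappa^2L^2$. So the integrand defining $\hat M$ equals $\sigma+\zeta^eU^0/(2\sigma)$, up to $O(\kappa^{3/2}L^2)$ in $L^q$. Therefore
\[
(\cK\hat M)_t(x)=\hat B(\sigma f)+\mathcal I(Q_f)+O(\kappa^{1/2}L^3)\quad\text{in }L^q.
\]
If $\theta\ge1$, then $\|Q_f\|_\HS^2\lesssim L$, and \eqref{feedback} holds with $B'=\hat B$.

Let $\theta<1$. Cut both copies of $[0,T_N]$ into blocks $I_n$ of length $\asymp\kappa^{-2}$. Put $\psi_n=\sigma\one_{I_n}/\|\sigma\one_{I_n}\|$ and $Z_n=\hat B(\psi_n)$. Let $P$ be the projection onto the span of the $\psi_n$, and let $P'=1-P$. The function $\bar f=P(\sigma f)/\sigma$ is a weighted block average of $f$, so $\|f-\bar f\|^2\lesssim\kappa^{-2}$. We have
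\[
Q_f-P'Q_{\bar f}P'=Q_{f-\bar f}+PQ_{\bar f}+P'Q_{\bar f}P.
\]
Each operator on the right has norm $O(1)$ and squared Hilbert--Schmidt norm $O(L)$. For the second, use $\sum_n\|Q_{\bar f}^*\psi_n\|^2\lesssim\sum_n\bar f(I_n)^2\lesssim L$. For the third, use $\sum_n|Q_1\psi_n|\lesssim\kappa$, which follows from \eqref{Kdot}. Hence, w.h.p., $(\cK\hat M)_t(x)=X_1(f)+O(L)$, where
\[
X_\epsilon(f)=\hat B(\sigma f)+\epsilon R(\bar f),\qquad R(v)=\mathcal I(P'Q_vP').
\]

We regard $X_\epsilon$ as a vector indexed by the finitely many $f$. The variables $R(v)$ are independent of $Z$, and $\partial_\epsilon X_\epsilon=\sum_nR(\psi_n/\sigma)\,\partial_{Z_n}X_\epsilon$. Put $z=\sum_nZ_n\psi_n/\sigma$ and $\hat Q_v=P'(Q_v+Q_v^*)P'$. Integrating by parts, first in $Z$ and then in $P'\hat B$, gives
\[
\frac d{d\epsilon}\E F(X_\epsilon)=\E[R(z)F(X_\epsilon)]=\E[V_\epsilon\cdot\nabla F(X_\epsilon)],\qquad
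V_\epsilon(f)=\tfrac12\big\langle\hat Q_z\hat B,\ \sigma(f-\bar f)+\epsilon\hat Q_{\bar f}\hat B\big\rangle.
\]
Now $\|\hat Q_z\|_\op\lesssim\sqrt\kappa\max|Z_n|$ and $\|\sigma(f-\bar f)\|^2\lesssim1/\kappa$. Given $Z$, the first part of $V_\epsilon(f)$ is thus Gaussian with variance $O(\max Z_n^2)$. Its $L^q$ norm, for $q=L$, is $O(L)$.

Up to a bounded factor, the second part is $\mathcal I(\hat Q_z\hat Q_{\bar f})+\operatorname{tr}(\hat Q_z\hat Q_{\bar f})$. Since $\|\hat Q_{\bar f}\|_\HS\lesssim L$, the double integral is $O(\sqrt\kappa L^3)$ in $L^q$. The trace equals $2\sum_nZ_n\langle Q_{\psi_n/\sigma},\hat Q_{\bar f}\rangle_\HS$. The kernels $Q_{\psi_n/\sigma}$ have disjoint supports and squared Hilbert--Schmidt norms $O(\kappa L)$. By Bessel's inequality, the trace is a Gaussian of variance $O(\kappa L^3)$.

Lemma \ref{transport} therefore couples $X_1$, within $O(L)$ w.h.p., to a vector distributed as $X_0$. We realize that vector as $(B'(\sigma f))_f$ for a Brownian motion $B'$. This proves \eqref{feedback}.

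\step{Step 4: replacing $b$ by $\bar a$.} Fix $e$, let $X=\int\sigma\,dB'$, and write $b(I)=\int_Ib$. For a dyadic interval $I=[s,t]$ with halves $I'$ and $I''$, L\'evy's construction reads
\[
X_{(s+t)/2}=X_s+\frac{b(I')}{b(I)}(X_t-X_s)+\sqrt{\frac{b(I')b(I'')}{b(I)}}\,Z_I,\qquad X_{T_N}=\sqrt{b([0,T_N])}\,Z_*,
\]
with independent standard Gaussians $Z_I$ and $Z_*$. Use the same Gaussians, with $\bar a$ in place of $b$, to define $\bar X=\int\sqrt{\bar a}\,dB(e)$. Given $B^\circ$, the pair $(B(0),B(N-1))$ is a standard Brownian motion. So $B$ has the required law.

By \eqref{osc}, on dyadic intervals of length $u$ at least the mesh, $b(I)$ and $\bar a(I)$ have relative difference $\lesssim\sqrt L\min(\kappa u^{3/4},u^{1/4})/(\kappa u)$. W.h.p.\ $|X_t-X_s|\lesssim\sqrt{\kappa uL}$ and $|Z_I|\lesssim\sqrt L$. So the level of length $u$ increases the maximal error at dyadic points by at most a constant times
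\[
L\min\big((\kappa^2u)^{1/4},(\kappa^2u)^{-1/4}\big).
\]
The sum over dyadic $u$ is $O(L)$. On intervals of length $O(1/\kappa)$, both processes oscillate by $O(L)$ w.h.p. Thus $\sup|X-\bar X|\lesssim L$ w.h.p. Combined with \eqref{MM}, \eqref{feedback} and Proposition \ref{bulk}, this proves the upper bound in Theorem \ref{main}.

\subsection{The lower bound}

We use the classical Erd\H os--R\'enyi obstruction. By the maximum principle, $\bar a_e\asymp c_e$ on $[T_N/2,T_N]$. Let $y(x)=g_{T_N}(x-1)-g_{T_N}(x)$. By \eqref{energy},
\[
|f|_2^2-|p_{T_N/2}f|_2^2\lesssim\Var(f\cdot y)\lesssim|f|_2^2 .
\]
Take $\lfloor(N-1)/n\rfloor$ disjoint intervals of length $n=\lfloor\epsilon\log N\rfloor$. For two of them, $|p_{T_N/2}(\one_I-\one_J)|_2^2\lesssim n^2/N$, so $\Var(\one_I\cdot y-\one_J\cdot y)\asymp n$. Sudakov's inequality and Gaussian concentration give $\max_I\one_I\cdot y\ge c\sqrt\epsilon\log N$ with probability tending to one, where $c$ does not depend on $\epsilon$. But $|\one_I\cdot(\eta_{T_N}-\rho_{T_N})|\le\alpha\epsilon\log N$. A small $\epsilon$ finishes the proof. \qed

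\section{Proof of Corollary \ref{prod} and of Theorems \ref{rate} and \ref{general}}\label{s4}

\subsection{Proof of Corollary \ref{prod}}

Apply Theorem \ref{main} conditionally on $\eta_0$. This gives $B$, independent of $\eta_0$, and the solution $g'$ of \eqref{g} with $\rho_t'=\E[\eta_t|\eta_0]$ in place of $\rho_t$. Given $\eta_0$, the difference $g'_t(x)-g_t(x)$ is Gaussian with variance
\[
\int_0^t\sum_eK_{t-s}(x,e)^2\Big(\sqrt{a_e(\rho_s')}-\sqrt{a_e(\rho_s)}\Big)^2ds.
\]
We have $\int_0^tk_{2(t-s)}(x,x)\,l_s^{-1}ds\lesssim1$. By Lemma \ref{NA}(c) and Jensen's inequality, this variance has a bounded exponential moment. Hence $g'-g=O(L)$ w.h.p.

Sakhanenko's theorem \cite{Sak} applies to $N$ independent, centered, uniformly bounded variables. It couples their partial sums with those of Gaussians of the same variances so that the maximal error $\Delta$ satisfies $\E e^{c\Delta}\lesssim\sqrt N$. Apply it to $\eta_0-\rho_0$ and $y_0$. The resulting error remains $O(L)$ under $p_t$. Indeed, $F_t=p_t\one_{[1,x]}$ satisfies
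\begin{equation}\label{gradF}
F_t(e+1)-F_t(e)=K_t(0,e)-K_t(x,e),
\end{equation}
so its total variation is at most $2$. \qed

\subsection{Comparison with the continuum}

Place site $x$ at $z_x=\sum_{e<x}1/c_e$, and interpolate lattice functions linearly. Define an interval $\mathbb I\supset[z_1,z_{N-1}]$, of length $N'$, as follows.
\begin{itemize}
\item If $\theta<1$, then $\mathbb I=[0,z_N]$.
\item If $\theta=1$, then $\mathbb I$ leaves segments of lengths $N'/\lambda^\ell$ and $N'/\lambda^r$ on its two sides in $[0,z_N]$.
\item If $\theta>1$, then $\mathbb I=[z_1,z_{N-1}]$.
\end{itemize}
Let $\mathbb J=[0,z_N]$ if $\theta\le1$, and $\mathbb J=\mathbb I$ otherwise. We identify $[0,1]$ affinely with $\mathbb I$. Put $d=N^\theta$ if $0<\theta<1$, and $d=1$ otherwise. Then $N'=N+O(d)$, and $z_x$ is within $O(d)$ of the point identified with $x/N$. Set
\[
v_N=d+\one_{\theta>1}\,\kappa^2N^3 .
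\]
For $f=\one_{[0,u]}$, let $F_t=p_tf(\cdot/N)$ and $\tilde F_t=S_{t/N^2}f$. When $\theta=1$, extend $\tilde F_t$ linearly so that it vanishes at $0$ and $z_N$.

\begin{lemma}\label{cont}
Uniformly in $u$, the difference $\Phi=F-\tilde F$ satisfies
\[
\mathfrak e^2:=\sup_{t\le T_N}\sum_{x\in\Lambda_N}\Phi_t(z_x)^2+\int_0^{T_N}\!\!\int_{\mathbb J}(\partial_z\Phi_t)^2\,dz\,dt\lesssim v_N.
\]
\end{lemma}

\begin{proof}
The classical heat estimates for step data bound the $L^2$ norms of $\partial_z\tilde F_t$ on $\mathbb J$, and of $\partial_t\tilde F_t$ and $\partial_t\partial_z\tilde F_t$ on $\mathbb I$, by constants times $t^{-1/4}$, $t^{-3/4}$ and $t^{-5/4}$, respectively.

Times $t\le d^2$ contribute $O(d)$ to $\mathfrak e^2$. Indeed, the initial data differ at $O(d)$ sites. Up to time $d^2$, each solution dissipates energy $O(d)$ and moves by $O(d)$ in squared $\ell^2$ norm. For $F$, this follows from \eqref{gradF} and Lemma \ref{kernel}(a).

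Let $\nu=\sum_{x\in\Lambda_N}\delta_{z_x}$, and let $\tilde\nu$ be $(N/N')^2$ times Lebesgue measure on $\mathbb I$. For $\theta\le1$ and $v\in H^1_0(\mathbb J)$,
\[
\int v\,\partial_tF\,d\nu+\alpha\int_{\mathbb J}\partial_zv\,\partial_zF=0=\int v\,\partial_t\tilde F\,d\tilde\nu+\alpha\int_{\mathbb J}\partial_zv\,\partial_z\tilde F .
\]
For $\theta>1$ the same holds for $v\in H^1(\mathbb J)$, with an additional term $O(\kappa\sup|v|)$ on the left. Taking $v=\Phi$,
\[
\frac12\frac d{dt}\int\Phi^2d\nu+\alpha\int_{\mathbb J}(\partial_z\Phi)^2=\int\Phi\,\partial_t\tilde F\,d(\tilde\nu-\nu)+\one_{\theta>1}O(\kappa\sup|\Phi|).
\]
The distribution functions of $\nu$ and $\tilde\nu$ differ by $O(d)$, and every point of $\mathbb I$ is within $O(d)$ of a site. Hence
\[
\Big|\int v\,d(\tilde\nu-\nu)\Big|\lesssim d\int_{\mathbb I}\Big(|\partial_zv|+\frac{|v|}N\Big),\qquad\int_{\mathbb I}v^2\lesssim\int v^2d\nu+d^2\int_{\mathbb I}(\partial_zv)^2.
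\]
So the first term on the right of the energy identity has integral $O(\sqrt d\,\mathfrak e)$ over $[d^2,T_N]$. For $\theta>1$ we have $\sup\Phi^2\lesssim N^{-1}\int\Phi^2d\nu+N\int(\partial_z\Phi)^2$, so the second has integral $O(\kappa N^{3/2}\mathfrak e)$. Thus $\mathfrak e^2\lesssim d+\sqrt{v_N}\,\mathfrak e$.
\end{proof}

Let $\xi$ be a space-time white noise such that $B_t(e)=\sqrt{c_e}\,\xi([z_e,z_{e+1}]\times[0,t])$. Let $\mathsf a=\bar a_e/c_e$ on $[z_e,z_{e+1}]$. Let $\tilde{\mathsf a}=\chi(\varrho,\varrho)$ on $\mathbb I$. For $\theta=1$, let $\tilde{\mathsf a}$ equal $\chi(\rho^\ell,\varrho(0))$ and $\chi(\rho^r,\varrho(1))$ on the two outer segments. Then
\[
\sum_xf(\tfrac xN)\big(g_t(x-1)-g_t(x)\big)=\int_0^t\!\!\int_0^{z_N}\partial_zF_{t-s}\sqrt{\mathsf a}\ d\xi,
\]
and we may realize $\mathcal W$ by
\[
\sqrt N\,\mathcal W_{t/N^2}(f)=\sqrt{N'/N}\int_0^t\!\!\int_{\mathbb J}\partial_z\tilde F_{t-s}\sqrt{\tilde{\mathsf a}}\ d\xi .
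\]
When $\theta>1$, the part of the first integral outside $\mathbb J$ is the boundary noise. Since $\cK$ is bounded, its supremum is $O(\sqrt\kappa N)$ in probability. Apart from that term, Lemma \ref{cont} shows that the two fields differ by a Gaussian field with variance at most a constant times
\begin{equation}\label{var}
v_N+\int_0^t(t-s)^{-1/2}\sup_{\mathbb J}\big(\sqrt{\mathsf a_s}-\sqrt{\tilde{\mathsf a}_s}\big)^2ds .
\end{equation}

\subsection{Proof of Theorem \ref{rate}}

\step{Upper bound.} Let $\tilde\rho_t(x)=\varrho_{t/N^2}(x/N)$. For $j=1,2,3$, its $j$-th derivative in $x$ is $O(N^{-1}t^{(1-j)/2})$. So it solves \eqref{heat} at interior sites up to an error $O(N^{-1}\min(t^{-1/2},t^{-1}))$. At the two end sites the error is $O(N^{-1}t^{-1/2})$, plus $O((1+\kappa)/N)$ if $\theta<1$, or plus $O(\kappa)$ if $\theta>1$.

We have $p_t\lesssim1/l_t$, and $\int_0^\infty p_t(x,y)dt\lesssim1/\kappa$ for an end site $y$. Duhamel's formula gives
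\[
|\rho_t-\tilde\rho_t|\lesssim(L+d)/N+\one_{\theta>1}\kappa N.
\]
Both profiles stay away from $0$ and $\alpha$. Hence \eqref{var} is $O(v_N)$.

Use a spatial white noise $\xi_0$ to realize
\[
y_0(x)=\sqrt{\Var\eta_0(x)}\ \xi_0([z_x,z_x+1]),\qquad\sqrt N\,Y_0(f)=\sqrt{N/N'}\int_{\mathbb I}f\sqrt{\gamma(\alpha-\gamma)/\alpha}\ d\xi_0.
\]
The function $\tilde F_t$ is bounded and has bounded variation. By Lemma \ref{cont}, $F_t\cdot y_0-\sqrt NY_0(S_{t/N^2}f)$ also has variance $O(v_N)$. A union bound over a grid and Corollary \ref{prod} give, in probability,
\[
\sqrt N\,\tn{Y^N-Y}=O\big(L+\sqrt{Lv_N}+\one_{\theta>1}\sqrt\kappa N\big)=O(\sqrt N\,r_N).
\]

\step{Lower bound.} In each case we exhibit a statistic whose laws under $Y^N$ and $Y$ are far apart. By Corollary \ref{prod}, statistics of $\sqrt NY^N$ may be computed from $y$, up to $O(L)$.

For every $\theta$, consider disjoint intervals of length $\epsilon N^{-1}\log N$ at time $0$. With probability tending to one, $\sqrt NY_0$ exceeds $c\sqrt\epsilon\log N$ on one of them. On all of them, $\sqrt NY_0^N$ is $O(\epsilon\log N)$. For small $\epsilon$, this gives the lower bound $N^{-1/2}\log N$.

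Let $1<\theta<2$. Then $Y_T(1)=Y_0(1)$. On the other hand, $p_t1\ge1-O(\kappa N)$ for $t\le T_N$. So the boundary noise gives the Gaussian variable $\sum_x(y_{T_N}-y_0)(x)$ a variance $\gtrsim\kappa N^2$. This gives the lower bound $N^{(1-\theta)/2}$.

Let $0<\theta<1$ and $f(u)=1-u$. Cut $[0,T_N]$ into $\asymp N^{2-2\theta}/\epsilon$ intervals of length $s=\epsilon\kappa^{-2}$. By \eqref{energy}, $\Var(f'\cdot y_t)\lesssim|f'|_2^2$ for all $f'$. So each increment of $f\cdot y$ has variance at most a constant times
\[
|p_sf-f|_2^2+s\,\mathcal E(f)\lesssim s\,\mathcal E(f)\lesssim\epsilon/\kappa.
\]
All these increments are therefore $O(\sqrt{\epsilon L/\kappa})$ w.h.p.

The semigroup $S_t$ has Dirichlet conditions, and $f(0)=1$. Given the past, each increment of $\sqrt NY(f)$ is Gaussian with variance at least a constant times
\[
N\big(\|f\|_{L^2}^2-\|S_{s/N^2}f\|_{L^2}^2\big)\gtrsim\sqrt s=\sqrt\epsilon/\kappa.
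\]
For small $c$, its absolute value exceeds $c\,\epsilon^{1/4}\sqrt{L/\kappa}$ with conditional probability at least $N^{\theta-1}$. So this happens for some increment, with probability tending to one. A small $\epsilon$ gives the lower bound $\sqrt{L/(\kappa N)}$. \qed

\subsection{Proof of Theorem \ref{general}}

We condition on $\eta_0$. By a subsequence argument, it suffices to treat deterministic configurations associated to $\gamma$. The hydrodynamic limit and Lemma \ref{kernel}(c) show that $\rho_{tN^2}\to\varrho_t$ uniformly in space, for each $t>0$. Thus \eqref{var} is $o(N)$, uniformly in $t$ and $u$.

By \eqref{energy} and Lemma \ref{kernel}(d), the increments of $g$ have variance $\lesssim|e-e'|+l_{|t-t'|}$. The continuum field obeys the same bound. Dudley's entropy bound then shows that the supremum of the difference is $o(\sqrt N)$ in probability. With Theorem \ref{main}, this proves the first assertion.

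For $f\in\mathcal S$, the boundary conditions defining $\mathcal S$ give $\mathcal E(f)\lesssim1/N$. By the spectral theorem and the variance hypothesis, $\|\partial_tY_0^N(p_{tN^2}f)\|_2\lesssim t^{-1/2}$. The paths $t\mapsto Y_0^N(p_{tN^2}f)$ are thus bounded in $W^{1,3/2}(0,T)$ in expectation, and hence tight in $C[0,T]$. Mitoma's criterion \cite{Mit}, which reduces tightness in $D([0,T],\mathcal S')$ to single test functions, gives tightness of $Y^N$.

Finally, $f$ is a superposition of indicators. So Lemma \ref{cont} gives $Y_0^N(p_{tN^2}f)-Y_0^N(S_tf)\to0$ in $L^2$, which identifies the limit points. \qed

\section{Auxiliary estimates}\label{s5}

All times in this section are $O(N^2)$.

\begin{lemma}\label{kernel}
The following bounds hold uniformly in $x,e\in E$.
\begin{enumerate}
\item[(a)] For $t\ge1$, we have $k_t(x,e)\lesssim t^{-1/2}$, $|\partial_tk_t(x,e)|\lesssim t^{-3/2}$, and
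\[
|\nabla k_t(x,\cdot)|_2^2\lesssim t^{-3/2},\qquad\sum_ec_e^{-1}(\partial_tk_t(x,e))^2\lesssim t^{-5/2}.
\]
For all $t\ge0$, $\sum_ec_eK_t(x,e)^2=k_{2t}(x,x)$, and the kernel of $p_t$ is $O(1/l_t)$. Also $\int_0^1k_t(x,x)dt\lesssim1$.
\item[(b)] The map $t\mapsto K_t(x,e)$ has total variation at most $2$.
\item[(c)] For $t\ge1$ and any initial profile, $|\mathsf j_t(e)|\lesssim t^{-1/2}$.
\item[(d)] $\Var(g_{t+u}(x)-g_t(x))\lesssim l_u$, and likewise for $g^\circ$. For $e\in\partial E$, also $\Var(g^\circ_{t+u}(e)-g^\circ_t(e))\lesssim\kappa^2u^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{moser}
Let $v_s=\rho_s+1/N$ or $v_s=\alpha-\rho_s+1/N$. For all $x\in E$ and $t\ge2$,
\[
\int_1^{t-1}\sum_{e\in E^\circ}K_{t-s}(x,e)\big(\log v_s(e+1)-\log v_s(e)\big)^2ds\lesssim\log N.
\]
\end{lemma}

\begin{lemma}\label{NA}
If $\eta_0$ is deterministic, then $\eta_t$ is negatively associated, and:
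\begin{enumerate}
\item[(a)] $|\E a_e(\eta_t)-a_e(\rho_t)|\lesssim1/l_t$ for $e\in E^\circ$;
\item[(b)] for disjoint sets $I\subset E^\circ$, numbers $\beta_I\in[0,1]$ and $A_I=A_I(\eta_t)$,
\[
\log\E\exp\Big(c\sum_I\beta_I\big(\sqrt{A_I}-\sqrt{\E A_I}\big)^2\Big)\lesssim\sum_I\beta_I.
\]
\end{enumerate}
If $\eta_0$ is random and negatively associated, and $\rho'_t=\E[\eta_t|\eta_0]$, then:
\begin{enumerate}
\item[(c)] $\E\exp\big(c\,l_t\,c_e^{-1}(\sqrt{a_e(\rho'_t)}-\sqrt{a_e(\rho_t)})^2\big)\lesssim1$ for all $e\in E$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{kernel}}

(a) The operator $\mathcal A$ is self-adjoint for the measure $\pi(e)=1/c_e$, with Dirichlet form $\alpha|\nabla f|_2^2$. Its heat kernel with respect to $\pi$ is $k_t$. We have
\[
\max f^2\lesssim|f|_\pi|\nabla f|_2+|\nabla f|_2^2+|f|_\pi^2/N.
\]
By the spectral theorem, $K_t:\ell^2(\pi)\to\ell^\infty$ has norm $O(t^{-1/4})$ for $t\gtrsim1$. That is, $|k_t(x,\cdot)|_\pi^2=k_{2t}(x,x)\lesssim t^{-1/2}$. The other bounds for $t\ge1$ follow from the spectral theorem and the semigroup property.

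The kernel $p_t$ is dominated by that of the reflected walk. For $x\in\partial E$, the quantity $\alpha\int_0^1k_t(x,x)dt$ is the expected number of jumps out of $x$ in unit time. Jumps into $x$ occur at rate at most $\alpha$, so this number is at most $1+\alpha$.

(b) By the spectral theorem, $K_t(e,e)$ is nonincreasing. Apply the strong Markov property at the hitting time of $e$.

(c) We have $\partial_t\mathsf j=\mathcal A\mathsf j$, so $\mathsf j_t(x)=\sum_ek_t(x,e)(\rho_0(e)-\rho_0(e+1))$. Birth-and-death transition matrices are totally positive \cite{KM}. Hence they do not increase the number of sign changes, and they preserve the sign pattern when that number is unchanged. Applied to $\one_x-a$ for constants $a$, this shows that the superlevel sets of $k_t(x,\cdot)$ are intervals. Summing over these sets gives $|\mathsf j_t(x)|\le\alpha\max_ek_t(x,e)$.

(d) Since $\bar a_e\lesssim c_e$, the first variance is at most a constant times
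\[
\int_0^u|k_s(x,\cdot)|_\pi^2\,ds+\int_0^t|k_{s+u}(x,\cdot)-k_s(x,\cdot)|_\pi^2\,ds.
\]
Split the second integral at $s=l_u^2$ and use (a).

For the second bound take $e=0$. Then $dg^\circ(0)=-\alpha c_0(g^\circ(0)-g^\circ(1))dt$. So the variance is $\lesssim\kappa^2\int_0^{t+u}\mathcal E(\varphi_s)ds$, where $\varphi_s=\int_{s\vee t}^{t+u}p_{s'-s}(1,\cdot)\,ds'$. The energy identity for $\varphi$ gives
\[
\alpha\int_0^{t+u}\mathcal E(\varphi_s)ds\le\int_t^{t+u}\varphi_s(1)\,ds\lesssim u^{3/2}.
\]
The case $e=N-1$ is symmetric. \qed

\subsection{Proof of Lemma \ref{moser}}

Let $\Delta$ be the reflecting Laplacian on $\Lambda_N$, and put $w_t(y)=k_t(x,y-1)+k_t(x,y)$. Then $\partial_tw-\alpha\Delta w$ vanishes except at the end sites. At site $1$ it equals $\partial_tk_t(x,0)-2\partial_tK_t(x,0)$, and the other end is symmetric. By Lemma \ref{kernel}, this source has total mass $O(1)$ on $t\ge1$. Also $\sum_yw_t(y)\lesssim1$ for $t\ge1$.

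Take $v=\rho+1/N$; the other case follows by particle--hole symmetry. With $\Psi(z)=e^z-1-z$,
\[
(\partial_s-\alpha\Delta)\log v(y)=\alpha\sum_{y'\in\Lambda_N:\,|y'-y|=1}\Psi\Big(\log\frac{v(y')}{v(y)}\Big)+\alpha\,\frac{\one_{y=1}\mathsf j(0)-\one_{y=N-1}\mathsf j(N-1)}{v(y)}.
\]
The last term can be negative only if $v(y)\ge\min(\rho^\ell,\rho^r)$. By Lemma \ref{kernel}(c), it is therefore at least $-Cs^{-1/2}$.

Differentiate $\sum_yw_{t-s}(y)\log v_s(y)$ in $s$ and integrate over $[1,t-1]$. Since $|\log v|\lesssim\log N$, the endpoint values and the source contribute $O(\log N)$. The reservoir term contributes at least $-C\int_0^t(s(t-s))^{-1/2}ds=-C\pi$. Hence the terms involving $\Psi$ total $O(\log N)$. Both $w(e)$ and $w(e+1)$ dominate $K(x,e)$ for $e\in E^\circ$, and $\Psi(z)+\Psi(-z)\ge z^2$. \qed

\subsection{Proof of Lemma \ref{NA}}

Give each site $\alpha$ slots. Exchange the contents of any two slots of adjacent sites at rate $1$. Resample each slot of an end site at rate $\alpha c_e$, from the Bernoulli law of parameter $\rho^\ell/\alpha$ or $\rho^r/\alpha$. The site totals evolve as the SEP($\alpha$).

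By \cite{BBL}, product measures are strongly Rayleigh, this class is preserved by random exchanges and by projections, and its members are negatively associated. Resampling is an exchange with an independent slot followed by a projection; see also \cite{Sal}. Thus the slots, and hence the site totals, are negatively associated.

(a) The difference is $-2\operatorname{Cov}(\eta_t(e),\eta_t(e+1))$. Let $\mathsf m_s$ be the vector of slot means. Differences within a site decay exponentially. So Lemma \ref{kernel}(c) gives $|\mathsf m_s(i)-\mathsf m_s(i')|\lesssim1/l_s$ for adjacent slots $i\sim i'$.

Start two stirring particles from two distinct slots, and kill them upon resampling. By Duhamel's formula, the covariance of these two slots at time $t$ equals
\[
-\int_0^t\sum_{\{i,i'\}:\,i\sim i'}\mathbb P\big(\text{the particles occupy }\{i,i'\}\text{ at time }t-s\big)\,\big(\mathsf m_s(i)-\mathsf m_s(i')\big)^2ds.
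\]
By negative correlation, the probability is $\lesssim l_{t-s}^{-1}\,\mathbb P(i\text{ is occupied})$. Times $s\ge t/2$ therefore contribute $\lesssim l_t^{-2}\int_0^tl_{t-s}^{-1}ds\lesssim1/l_t$. For $s\le t/2$, take out the factor $1/l_t$. What remains is bounded by the expected brackets of two martingales $s\mapsto\mathsf m_{t-s}(X_s)$, where $X$ is one of the particles and a killed particle is given the reservoir value. These martingales take values in $[0,1]$, so their expected brackets are at most $1$.

(b) We have $a_e=\alpha(\eta(e)+\eta(e+1))-2\eta(e)\eta(e+1)$, and the same formula holds with $\alpha-\eta$ in place of $\eta$. Choose the version in which the first term has mean at most $\alpha^2$. By negative correlation, both terms then have mean $O(\E a_e)$. So $a_e-\E a_e$ is a difference of two bounded, centered, increasing functions of $(\eta(e),\eta(e+1))$, each with variance $O(\E a_e)$.

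Separate even and odd bonds. Then $A_I-\E A_I$ is a signed sum of four variables $\Sigma_I$, each a sum of negatively associated terms. Put $\psi_I(z)=z^2/(\E A_I+z)$. Then $(\sqrt{A_I}-\sqrt{\E A_I})^2$ is at most a constant times the sum of the eight variables $\psi_I((\pm\Sigma_I)^+)$.

Bernstein's inequality holds under negative association, so each of these variables has a bounded exponential moment. For each of the eight types, the variables indexed by $I$ are monotone in the same direction and depend on disjoint sets of sites. Hence their joint exponential moment is at most the product of the individual ones. Conclude with H\"older's inequality and $\E e^{c\beta X}\le(\E e^{cX})^\beta$.

(c) The variable $l_t\rho'_t(x)$ is a nonnegative constant plus a sum of negatively associated variables with values in $[0,C]$. As in (b), $l_t(\sqrt{\rho'_t(x)}-\sqrt{\rho_t(x)})^2$ has a bounded exponential moment. The same holds for $\alpha-\rho'_t(x)$. Finally, $\sqrt{\chi(a,b)}$ is a Lipschitz function of $(\sqrt a,\sqrt b,\sqrt{\alpha-a},\sqrt{\alpha-b})$. \qed

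\appendix
\section{A transport lemma}\label{app}

\begin{lemma}\label{transport}
Let $(X_s,V_s)_{0\le s\le s_1}$ be a measurable family of pairs of random vectors in $\mathbb R^n$, with $\sup_s\E|V_s|^2<\infty$. Suppose that the law of $X_s$ is weakly continuous in $s$, and that for all $F\in C_c^\infty$,
\[
\frac d{ds}\E F(X_s)=\E[V_s\cdot\nabla F(X_s)]
\]
in the integrated sense. Then there is a single coupling of $X_0$ and $X_{s_1}$ such that, for all $w\in\mathbb R^n$ and $q\ge1$,
\[
\|w\cdot(X_{s_1}-X_0)\|_q\le\int_0^{s_1}\|w\cdot V_s\|_q\,ds .
\]
\end{lemma}

\begin{proof}
The laws of $X_s$ solve the continuity equation with the square-integrable velocity $v_s(x)=\E[V_s|X_s=x]$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that such a solution is the family of marginals of a random path $\tilde X$ with $\tilde X_s'=v_s(\tilde X_s)$. Take the endpoints of this path, and apply the inequalities of Minkowski and Jensen.
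\end{proof}

The couplings that satisfy these bounds form a compact set. So when the lemma is applied to conditional laws, a coupling can be selected measurably in the conditioning.

\end{document}
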